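# Zero-cycles on self-products of Calabi–Yau coverings branched along hyperplanes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d\ge 2$ and $k\ge 1$ be integers. We put $m=kd$ and $n=m-k-1$, and assume $n\ge 2$. Let $\ell_1,\dots,\ell_m$ be linear forms defining distinct hyperplanes in $\mathbf P^n$, and let $X$ be the cyclic covering of $\mathbf P^n$ defined by

$$\eta^d=\ell_1(x)\cdots \ell_m(x), \tag{1.1}$$

where $\eta$ has degree $k$. It is a normal variety with trivial dualizing sheaf. If the hyperplanes are in general position, then

1. $X$ has only quotient singularities, and its resolutions have geometric genus one, and
2. $X$ is a quotient of a smooth Calabi–Yau complete intersection in $\mathbf P^{m-1}$ of the form

$$\sum_{i=1}^m A_{ji}u_i^d=0\qquad (j=1,\dots,k). \tag{1.2}$$

For $d=2$ we obtain the double coverings branched along $2n+2$ hyperplanes. Their crepant resolutions form a complete family of Calabi–Yau manifolds with $n^2$ moduli [SXZ].

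Let $S$ be a smooth projective variety of dimension $n$ with $p_g(S)=1$ and $h^{j,0}(S)=0$ for $0<j<n$. The vanishing of $\bigwedge^2H^{n,0}(S)$ and the Bloch–Beilinson conjectures led Voisin to conjecture ([V1], [V2, Conjecture 4.37]) that

$$z\times z'=(-1)^n\,z'\times z\quad\text{in } CH_0(S\times S) \tag{1.3}$$

for all zero-cycles $z,z'$ of degree zero on $S$. We prove this conjecture for the varieties above, in every dimension.

**Theorem 1.1** (Theorems 5.3 and 4.5). *Voisin's conjecture (1.3) holds, with integral coefficients, in the following cases.*

1. *$S$ is a resolution of a covering (1.1) and $p_g(S)=1$. The hyperplanes need not be in general position.*
2. *$S$ is a smooth complete intersection (1.2).*

*In particular, if $n$ is odd, every zero-cycle $z$ of degree zero on $S$ satisfies $z\times z=0$.*

Voisin [V1] proved (1.3) for double planes branched along two cubics, which covers the case $d=n=2$. In higher dimension it has been proved for some Fermat type varieties of dimension at most five [BLP], for the Cynk–Hulek varieties [LV], and for some fourfolds built from K3 surfaces [L1].

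The closest earlier results are those of Laterveer [L2], [L3]. In our setting they treat $d=2$ with a Vandermonde matrix $A_{ji}=\lambda_i^{j-1}$. The varieties are then quotients of products of curves [T1], and one can use the theory of cycles on abelian varieties. These configurations form the hyperelliptic locus, which has dimension $2n-1$ in the moduli space of dimension $n^2$.

In all of these examples, the cohomology lies in the tensor category of Hodge structures generated by abelian varieties. This fails for the very general double covering when $n\ge3$, by a theorem of Sheng, Xu and Zuo (see Remark 6.3).

Our proof uses explicit rational equivalences. We describe it for eight planes in $\mathbf P^3$. The quotient of $X\times X$ by the diagonal covering involution is the double covering of $\mathbf P^3\times\mathbf P^3$ given by

$$\theta^2=b_1\cdots b_8,\qquad b_i=\ell_i(x)\ell_i(y).$$

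The right hand side becomes a square along each of the subvarieties

$$b_1=c_1b_2,\quad b_3=c_3b_4,\quad b_5=c_5b_6,\quad b_7=c_7b_8\qquad (c_i\in\mathbf C^\times),$$

so these subvarieties lift to the covering. They are defined by four symmetric bilinear equations. Four general such equations define a K3 surface whose quotient by the exchange of $x$ and $y$ is an Enriques surface, the Reye congruence [C]. We show that in every dimension, and without any smoothness assumption, the exchange acts by $(-1)^n$ on zero-cycles of degree zero of such a variety. This gives the sign in (1.3).

The plan of sweeping out a variety related to $X\times X$ by subvarieties stable under the exchange is due to Voisin [V1]. Liftings of subvarieties along which the branch equation is a square were used by Terasoma [T2] to construct correspondences on the double octics attached to Cayley octads. Our argument needs the factorization of the branch equation into linear forms, and it does not apply to general Calabi–Yau complete intersections.

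Theorem 1.1 has the following consequence in Hodge theory.

**Theorem 1.2** (Theorem 6.2). *Let $n\ge 3$, and let $X$ be the double covering of $\mathbf P^n$ branched along $2n+2$ very general hyperplanes. Then the generalized Hodge conjecture holds for $X\times X$.*

Section 2 treats zero-cycles on varieties defined by bilinear equations. In Section 3 we prove (1.3) for cycles lying in one eigenspace of the covering group of $X$. In Section 4 we treat the remaining eigenspaces and prove the conjecture for complete intersections. Special configurations and resolutions are treated in Section 5, and Theorem 1.2 is proved in Section 6.

**Notation 1.3.** Varieties are projective over $\mathbf C$, and Chow groups of singular schemes are those of [F]. A subscript $\mathbf Q$ or $\mathbf C$ denotes extension of coefficients. The space of lines in a vector space $V$ is $\mathbf P(V)$, and we use the same letter for a point and for a vector representing it. We put $\varepsilon=(-1)^n$, and write $\sigma$ for the exchange of the factors of a self-product. We use three standard facts.

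- **(A)** If a finite group $G$ acts on a variety $Y$, then push-forward gives an isomorphism $CH_0(Y)_{\mathbf Q}^G\simeq CH_0(Y/G)_{\mathbf Q}$ [F, Example 1.7.6].
- **(B)** If $Y$ is unirational, then $CH_0(Y)=\mathbf Z$, since a resolution of $Y$ is rationally connected.
- **(C)** If $Y$ is smooth and $h^{1,0}(Y)=0$, then $CH_0(Y)$ is torsion free [R].

## 2. Trilinear forms and Reye varieties

Let $V_1,V_2,V_3$ be vector spaces of dimension $n+1$, and let $T$ be a non-zero trilinear form on $V_1\times V_2\times V_3$. We put $P_i=\mathbf P(V_i)$ and $P=P_1\times P_2\times P_3$. Let $\mathcal H\subset P$ be the Cartier divisor defined by $T$. For $p=(p_1,p_2,p_3)\in P$, let $\Lambda_i(p)\subset P$ be the copy of $P_i$ obtained by varying the $i$-th coordinate of $p$ and fixing the other two.

**Lemma 2.1.** *For $i\ne j$ there is a class $\kappa_{ij}\in CH_n(\mathcal H)$ such that*

$$[\Lambda_i(p)]-\varepsilon[\Lambda_j(p)]=\kappa_{ij}$$

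*for every $p$ for which $\Lambda_i(p)$ and $\Lambda_j(p)$ are contained in $\mathcal H$.*

*Proof.* We may assume $(i,j)=(2,1)$. The bilinear form $b=T(\cdot,\cdot,p_3)$ satisfies $b(p_1,V_2)=0$ and $b(V_1,p_2)=0$. Choose a complete flag

$$\mathbf Cp_1=A_1\subset A_2\subset\dots\subset A_{n+1}=V_1 .$$

We construct a complete flag

$$V_2=B_1\supset B_2\supset\dots\supset B_{n+1}=\mathbf Cp_2$$

with $b(A_r,B_r)=0$ for all $r$. Suppose that $B_r\ni p_2$ is constructed and $r\le n$. Write $A_{r+1}=A_r+\mathbf Cv$. The linear form $b(v,\cdot)$ vanishes at $p_2$, and $\dim B_r\ge2$. Hence it vanishes on some hyperplane of $B_r$ containing $p_2$, which we take as $B_{r+1}$.

Put

$$E_r=\mathbf P(A_r)\times\mathbf P(B_r)\times\{p_3\},\qquad R_r=\mathbf P(A_{r+1})\times\mathbf P(B_r)\times\{p_3\}.$$

Then $\dim E_r=n$, $E_1=\Lambda_2(p)$ and $E_{n+1}=\Lambda_1(p)$. Let $g:CH_{n+1}(P)\to CH_n(\mathcal H)$ be the Gysin map [F, §2.6]. We claim that

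$$g[R_r]=[E_r]+[E_{r+1}]\qquad(1\le r\le n).$$

The restriction of $b$ to $A_{r+1}\times B_r$ factors through $(A_{r+1}/A_r)\times(B_r/B_{r+1})$. So $T|_{R_r}$ is a constant multiple of the product of the two linear forms defining $E_r$ and $E_{r+1}$ in $R_r$. If the constant is non-zero, the claim follows. If it is zero, then $R_r\subset\mathcal H$, and $g[R_r]$ is by definition represented by the divisor of any non-zero section of $\mathcal O(1,1,1)|_{R_r}$. The claim follows in this case too.

Taking the alternating sum, we get

$$[E_1]-\varepsilon[E_{n+1}]=\sum_{r=1}^n(-1)^{r-1}g[R_r].$$

The variety $R_r$ is a product of linear subspaces of dimensions $r$, $n+1-r$ and $0$. Its class in $CH_{n+1}(P)$ is therefore independent of $p$ and of the flags. ∎

Let $Z\subset P_2\times P_3$ be the subscheme defined by the $n+1$ bilinear equations $T(\cdot,x,y)=0$. Then $P_1\times Z\subset \mathcal H$.

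**Lemma 2.2.** *There is a homomorphism $\lambda:CH_n(\mathcal H)\to CH_0(Z)$ such that $\lambda[P_1\times\{z\}]=[z]$ for all $z\in Z$.*

*Proof.* Let $\mathcal Q=(V_1\otimes\mathcal O)/\mathcal O(-1)$ be the tautological quotient bundle on $P_1$. The form $T$ defines a map $V_1\otimes\mathcal O_P\to\mathcal O(0,1,1)$. Over $\mathcal H$ this map vanishes on the tautological subbundle. It therefore gives a section of the bundle

$$\mathcal E=(\mathcal Q^\vee\otimes\mathcal O(0,1,1))|_{\mathcal H}$$

of rank $n$. The zero scheme of this section is $P_1\times Z$.

The refined Gysin map of the zero section of $\mathcal E$ [F, §§6.2, 6.3] is a homomorphism $CH_n(\mathcal H)\to CH_0(P_1\times Z)$. It sends a subvariety $\Gamma$ contained in the zero scheme to $c_n(\mathcal E)\cap[\Gamma]$. The restriction of $\mathcal E$ to $P_1\times\{z\}$ is $\mathcal Q^\vee$, whose top Chern class has degree $\varepsilon$. We obtain $\lambda$ by pushing forward to $Z$ and multiplying by $\varepsilon$. ∎

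**Proposition 2.3.** *There is a class $\kappa\in CH_0(Z)$ with the following property. If $t\in P_1$, $x,x'\in P_2$ and $y,y'\in P_3$ satisfy*

$$T(\cdot,x,y)=0,\quad T(t,x,\cdot)=0,\quad T(t,\cdot,y')=0,\quad T(\cdot,x',y')=0,$$

*then $[(x,y)]-\varepsilon[(x',y')]=\kappa$.*

*Proof.* The four equations say that the subvarieties

$$P_1\times\{x\}\times\{y\},\quad \{t\}\times\{x\}\times P_3,\quad \{t\}\times P_2\times\{y'\},\quad P_1\times\{x'\}\times\{y'\}$$

are contained in $\mathcal H$. Consecutive members of this list meet at $(t,x,y)$, $(t,x,y')$ and $(t,x',y')$, respectively. Applying Lemma 2.1 at these three points, we get

$$[P_1\times\{(x,y)\}]-\varepsilon[P_1\times\{(x',y')\}]=\kappa_{13}+\varepsilon\kappa_{32}+\kappa_{21}.$$

Now apply $\lambda$. ∎

For $n=3$ and general $T$, the map $(x,y)\mapsto(x',y')$ is Cayley's automorphism of a determinantal quartic surface [FGGL]. Its action on zero-cycles was studied in [BL].

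**Definition 2.4** (Reye variety). Let $V$ be a vector space of dimension $n+1$, and let $Q_0,\dots,Q_n$ be symmetric bilinear forms on $V$, not all zero. The subscheme

$$Z=\{(x,y)\in\mathbf P(V)\times\mathbf P(V)\mid Q_0(x,y)=\dots=Q_n(x,y)=0\}$$

is called the Reye variety of these forms. We allow it to be singular, reducible, or of dimension greater than $n-1$.

**Corollary 2.5.** *For a Reye variety $Z$, the class $[z]-\varepsilon[\sigma z]\in CH_0(Z)$ is independent of the point $z\in Z$.*

*Proof.* Put $T(t,x,y)=\sum_i t_iQ_i(x,y)$, and let $z=(x,y)\in Z$. The $n+1$ linear forms $Q_i(x,\cdot)$ on $V$ all vanish at $y$, so they are linearly dependent. Thus $T(t,x,\cdot)=0$ for some $t\ne0$. By symmetry, $T(t,\cdot,x)=0$ and $T(\cdot,y,x)=0$. Hence Proposition 2.3 applies with $(x',y')=(y,x)$. ∎

## 3. Cyclic covering branched along hyperplanes

Let $X$ be the covering (1.1) of $\mathbf P(V)=\mathbf P^n$, and put $F=\ell_1\cdots\ell_m$. In this section the hyperplanes are only assumed to be distinct. The group $\mu_d$ acts on $X$ by multiplying $\eta$.

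For a point $p$ of a variety with an action of $\mu_d$, and for $a\in\mathbf Z/d$, we define a zero-cycle with complex coefficients by

$$[p]_a=\sum_{\zeta\in\mu_d}\zeta^{-a}[\zeta p].$$

If $a\neq 0$ and $p$ is a fixed point, then $[p]_a=0$. The classes $[p]_a$ for $p\in X$ span the eigenspace

$$CH_0(X)_a=\{z\in CH_0(X)_{\mathbf C}\mid \zeta_*z=\zeta^az\ \text{ for all }\zeta\in\mu_d\}.$$

**Proposition 3.1.** *Let $a\ne0$ and $z,z'\in CH_0(X)_a$. Then $z\times z'=\varepsilon\,z'\times z$ in $CH_0(X\times X)_{\mathbf C}$.*

*Proof.* Put $b_i(x,y)=\ell_i(x)\ell_i(y)$. Let $Y$ be the covering of $\mathbf P(V)\times\mathbf P(V)$ defined in the total space of $\mathcal O(k,k)$ by

$$\theta^d=F(x)F(y)=b_1\cdots b_m .$$

The group $\mu_d$ acts on $Y$ by multiplying $\theta$, and $\sigma$ acts by $(x,y,\theta)\mapsto(y,x,\theta)$. The map

$$\rho:X\times X\to Y,\qquad ((x,\eta),(y,\eta'))\mapsto(x,y,\eta\eta')$$

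commutes with $\sigma$. It is the quotient map by the group $\{(\zeta,\zeta^{-1})\mid\zeta\in\mu_d\}$. The cycle $[p]_a\times[q]_a$ is invariant under this group, and

$$\rho_*([p]_a\times[q]_a)=d\,[\rho(p,q)]_a .$$

By (A), it is enough to prove that

$$[w]_a=\varepsilon[\sigma w]_a\quad\text{in }CH_0(Y)_{\mathbf C} \tag{3.1}$$

for every point $w\in Y$.

If $\theta$ vanishes at $w$, then both sides are zero. So assume that it does not, and let $v\in\mathbf P(V)\times\mathbf P(V)$ be the image of $w$. No $b_i$ vanishes at $v$. For $1\le i\le m$, let $i^*$ be the least multiple of $d$ with $i^*\ge i$, and put $c_i=b_i(v)/b_{i^*}(v)$. The forms

$$b_i-c_ib_{i^*}\qquad(1\le i\le m,\ d\nmid i)$$

are symmetric and non-zero, and there are $m-k=n+1$ of them. Their Reye variety $Z$ contains $v$. On $Z$ we have

$$b_1\cdots b_m=(c_1\cdots c_m)\,(b_db_{2d}\cdots b_{kd})^d .$$

Each $d$-th root $\gamma$ of $c_1\cdots c_m$ therefore defines a lifting

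$$s:Z\to Y,\qquad \theta=\gamma\, b_db_{2d}\cdots b_{kd}.$$

We choose $\gamma$ so that $s(v)=w$. Since the $b_i$ are symmetric, $s$ commutes with $\sigma$.

Apply the homomorphism

$$\sum_{\zeta\in\mu_d}\zeta^{-a}(\zeta\circ s)_*:CH_0(Z)\to CH_0(Y)_{\mathbf C}$$

to Corollary 2.5. We find that the class

$$[s(v')]_a-\varepsilon[\sigma s(v')]_a \tag{3.2}$$

is independent of $v'\in Z$.

Every component of $Z$ has dimension at least $n-1\ge1$. Hence $Z$ meets the ample divisor $F(x)F(y)=0$. At a point $v'$ of the intersection, both $s(v')$ and $\sigma s(v')$ are fixed by $\mu_d$, so (3.2) is zero. Taking $v'=v$, we obtain (3.1). ∎

## 4. Complete intersections of Fermat type

### 4.1. Characters and partitions

Let $\widehat X\subset\mathbf P^{m-1}$ be defined by (1.2), and put $V=\ker A\subset\mathbf C^m$. Let $\ell_1,\dots,\ell_m$ be the restrictions to $V$ of the coordinates $x_1,\dots,x_m$.

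The rank of the Jacobian matrix at $u\in\widehat X$ is the rank of the set of columns of $A$ for which $u_i\neq0$. It follows that $\widehat X$ is smooth of dimension $n$ if and only if every $k\times k$ minor of $A$ is non-zero. This in turn means that $\dim V=n+1$ and that the $\ell_i$ are in general position. Every configuration in general position arises in this way. We assume these conditions in this section.

The group $G=\mu_d^m/\mu_d$ acts on $\widehat X$, and the quotient map is $\widehat X\to\mathbf P(V)$, $x_i=u_i^d$. The characters of $G$ are the maps $g\mapsto\prod g_i^{a_i}$, indexed by

$$\mathbf a=(a_1,\dots,a_m)\in(\mathbf Z/d)^m,\qquad \textstyle\sum a_i=0 .$$

We write $CH_0(\widehat X)_{\mathbf a}$ for the corresponding eigenspace of $CH_0(\widehat X)_{\mathbf C}$. If $\nu\in\mathbf Z^m$ is a lift of $\mathbf a$ with $\sum\nu_i=0$, then Galois theory gives

$$\mathbf C(\widehat X/\ker\mathbf a)=\mathbf C(\mathbf P(V))(u^\nu),\qquad (u^\nu)^d=x^\nu. \tag{4.1}$$

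Put $\mathbf 1=(1,\dots,1)$ and $G_0=\ker\mathbf 1$. Since $X$ is normal, the map

$$f:\widehat X\to X,\qquad x_i=u_i^d,\quad \eta=u_1\cdots u_m$$

identifies $X$ with $\widehat X/G_0$.

We study a character by dividing its entries into blocks with sum zero, as in the inductive structure of Fermat varieties [SK].

**Lemma 4.1.** *Let $M$ be a $c\times N$ matrix with kernel $L\subset\mathbf C^N$, and let $\{1,\dots,N\}=J_0\sqcup\dots\sqcup J_c$ be a partition into non-empty blocks. Assume the following.*

$(*)$ *After omitting any one block, one can choose a column of $M$ from each remaining block so that the chosen columns are linearly independent.*

*Let $\nu\in\mathbf Z^N$ have total sum zero, and suppose that its sum over each block is divisible by $d$. If $\phi$ is a $d$-th root of $x^\nu\in\mathbf C(\mathbf P(L))$, then $\mathbf C(\mathbf P(L))(\phi)$ is purely transcendental over $\mathbf C$.*

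*Proof.* Let $w_j\in\mathbf C^{J_j}\subset\mathbf C^N$ be general vectors. By $(*)$, any $c$ of the vectors $Mw_0,\dots,Mw_c\in\mathbf C^c$ are linearly independent. So there is, up to a scalar, exactly one non-trivial relation $\sum t_jMw_j=0$, and all the $t_j$ are non-zero. This shows that the projection

$$\mathbf P(L)\dashrightarrow\mathbf P(\mathbf C^{J_0})\times\dots\times\mathbf P(\mathbf C^{J_c})$$

is birational. In particular no coordinate vanishes identically on $L$. Moreover $K=\mathbf C(\mathbf P(L))$ is generated by algebraically independent elements $z_1,\dots,z_r$, namely the standard affine coordinates of the factors.

After multiplying $\phi$ by a Laurent monomial of degree zero, we may assume that $\nu$ has sum zero on each block. Then $\phi^d$ is a Laurent monomial in the $z_i$. The subgroup of $K(\phi)^\times/\mathbf C^\times$ generated by $z_1,\dots,z_r,\phi$ is torsion free of rank $r$, hence free. Representatives of a basis are $r$ generators of the field $K(\phi)$, whose transcendence degree is $r$. ∎

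The next lemma is a standard fact on zero-sum sequences. We include the proof.

**Lemma 4.2.** *Let $e\ge1$, and let $a_1,\dots,a_{ed}\in\mathbf Z/d$ have sum zero. Suppose that they are not all equal to one and the same unit. Then the indices can be divided into $e+1$ non-empty blocks, each with sum zero.*

*Proof.* Among any $d$ terms there is a non-empty subsequence with sum zero, by the pigeonhole principle applied to the partial sums.

We first find such a subsequence of length at most $d-1$. If all terms are equal to a non-unit $a$, we take as many terms as the order of $a$. Otherwise we may assume $a_1\ne a_2$. Put $s_r=a_1+\dots+a_r$. Among the $d$ elements $a_2,s_1,\dots,s_{d-1}$, one is zero or two are equal, and $a_2\ne s_1$. Each of these elements, each difference $s_r-s_{r'}$ with $r>r'$, and each difference $s_r-a_2$ with $r\ge2$ is the sum of a non-empty subsequence of length at most $d-1$. This gives the first block.

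At least $(e-1)d+1$ terms remain. From them we successively remove $e-1$ blocks of length at most $d$ with sum zero. The remaining terms form a non-empty block with sum zero. ∎

### 4.2. Eigenspaces of the Chow group

**Proposition 4.3.** *The degree zero part of $CH_0(\widehat X)_{\mathbf C}$ is the sum of the eigenspaces $CH_0(\widehat X)_{a\mathbf 1}$ for $a\in(\mathbf Z/d)^\times$.*

*Proof.* By (A), the degree identifies the invariant part with $\mathbf C$. All other eigenspaces consist of cycles of degree zero.

Let $\mathbf a\ne0$ be a character which is not of the form $a\mathbf 1$ with $a$ a unit. Lemma 4.2 divides it into $k+1$ blocks with sum zero. Condition $(*)$ holds for $A$, since any $k$ columns are independent. By (4.1) and Lemma 4.1, the variety $\widehat X/\ker\mathbf a$ is rational. An element of $CH_0(\widehat X)_{\mathbf a}$ has degree zero and is invariant under $\ker\mathbf a$, so it vanishes by (A) and (B). ∎

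**Proposition 4.4.** *Let $a\ne b$ be units of $\mathbf Z/d$. If $z\in CH_0(\widehat X)_{a\mathbf 1}$ and $z'\in CH_0(\widehat X)_{b\mathbf 1}$, then $z\times z'=0$.*

*Proof.* Let $N\subset G\times G$ be the kernel of the character $(a\mathbf 1,b\mathbf 1)$. The cycle $z\times z'$ has degree zero and is invariant under $N$. By (A) and (B), it is enough to show that $W=(\widehat X\times\widehat X)/N$ is unirational.

Choose lifts $\nu,\nu'\in\mathbf Z^m$ of $a\mathbf 1,b\mathbf 1$, each with sum zero. As in (4.1), we have

$$\mathbf C(W)=\mathbf C(\mathbf P(V)\times\mathbf P(V))(\phi),\qquad \phi^d=x^\nu y^{\nu'}.$$

Adjoining the transcendental element $y_1/x_1$, we obtain the field $\mathbf C(\mathbf P(V\oplus V))(\phi)$. We show that this field is purely transcendental by applying Lemma 4.1 to the matrix $A\oplus A$. This will prove that $W\times\mathbf P^1$ is rational.

We need $2k+1$ blocks. First form $k-1$ blocks of $d$ coordinates $x_i$ and $k-1$ blocks of $d$ coordinates $y_i$. The remaining entries are $d$ copies of $a$ and $d$ copies of $b$. Lemma 4.2 divides them into three blocks with sum zero.

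Each of these three blocks contains coordinates of both kinds. Indeed, since $a$ and $b$ are units, a block of only one kind would contain all $d$ remaining coordinates of that kind. The other two blocks would then be of the other kind, and each would need $d$ coordinates, which is impossible.

After omitting any one block, we can therefore choose one coordinate from each remaining block so that exactly $k$ of each kind are chosen. The corresponding columns of $A\oplus A$ are linearly independent. Thus $(*)$ holds. ∎

**Theorem 4.5.** *For all zero-cycles $z,z'$ of degree zero on $\widehat X$, we have $z\times z'=\varepsilon\,z'\times z$ in $CH_0(\widehat X\times\widehat X)$.*

*Proof.* Since $h^{1,0}(\widehat X)=0$, we may use complex coefficients by (C). By Proposition 4.3 we can write $z=\sum z_a$ and $z'=\sum z'_a$, where $a$ runs over the units and $z_a,z'_a\in CH_0(\widehat X)_{a\mathbf 1}$. By Proposition 4.4,

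$$z\times z'-\varepsilon\,z'\times z=\sum_a(z_a\times z'_a-\varepsilon\,z'_a\times z_a).$$

The cycles $f_*z_a$ and $f_*z'_a$ lie in $CH_0(X)_a$. Hence each summand has zero image under $(f\times f)_*$, by Proposition 3.1. Each summand is also invariant under $G_0\times G_0$, so it vanishes by (A). ∎

## 5. Special configurations and resolutions

We return to a covering (1.1) branched along arbitrary distinct hyperplanes.

**Proposition 5.1.** *For all zero-cycles $z,z'$ of degree zero on $X$, we have $z\times z'=\varepsilon\,z'\times z$ in $CH_0(X\times X)_{\mathbf Q}$.*

*Proof.* If the hyperplanes are in general position, we lift $z,z'$ to cycles of degree zero on $\widehat X$ and push forward the identity of Theorem 4.5.

For an arbitrary configuration, choose linear forms $\ell'_1,\dots,\ell'_m$ in general position, and consider the family

$$\mathcal X:\quad\eta^d=\prod_{i=1}^m(\ell_i+s\ell'_i)$$

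over $\mathbf C[[s]]$. The determinant of any $n+1$ of the forms $\ell_i+s\ell'_i$ has non-zero coefficient of $s^{n+1}$. So these forms are in general position over $\mathbf C((s))$.

Every point $(x,\eta)$ of $X$ extends to a section of $\mathcal X$ over $\mathbf C[[s^{1/d}]]$: we keep $x$ constant and choose a suitable $d$-th root of the right hand side. In this way we extend $z,z'$ to relative cycles of degree zero.

The algebraic closure $\bigcup_e\mathbf C((s^{1/e}))$ of $\mathbf C((s))$ is isomorphic to $\mathbf C$ as an abstract field. By the first case, the identity holds for the extended cycles over this field, and hence over some $\mathbf C((s^{1/e}))$. We conclude by applying the specialization homomorphism for the discrete valuation ring $\mathbf C[[s^{1/e}]]$ [F, §20.3]. ∎

For $d=2$ this proposition already follows from Proposition 3.1, because the degree zero part of $CH_0(X)_{\mathbf C}$ is then $CH_0(X)_1$.

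**Lemma 5.2.** *Let $\pi:Y'\to Y$ be a surjective morphism of varieties whose fibers are rationally chain connected. Then $\pi_*:CH_0(Y')_{\mathbf Q}\to CH_0(Y)_{\mathbf Q}$ is an isomorphism.*

*Proof.* For $p\in Y$, let $\tau(p)\in CH_0(Y')_{\mathbf Q}$ be the common class of the points of $\pi^{-1}(p)$. It is enough to show that $\tau$ respects rational equivalence, since it is then inverse to $\pi_*$.

Let $j:C\to Y$ be a morphism from a smooth projective curve, and let $\varphi\in\mathbf C(C)^\times$. There are a finite covering $h:C'\to C$ by a smooth curve and a morphism $j':C'\to Y'$ with $\pi j'=jh$. Then

$$(\deg h)\,\tau(j_*\operatorname{div}\varphi)=j'_*\operatorname{div}(h^*\varphi)=0 .$$

This proves the lemma. ∎

**Theorem 5.3.** *Let $S\to X$ be a resolution with $p_g(S)=1$. Then $h^{j,0}(S)=0$ for $0<j<n$, and $z\times z'=\varepsilon\,z'\times z$ in $CH_0(S\times S)$ for all zero-cycles $z,z'$ of degree zero on $S$.*

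*Proof.* A non-zero holomorphic $n$-form on $S$ gives a non-zero section of $\omega_X\simeq\mathcal O_X$, that is, a generator. Thus a generator of $\omega_X$ pulls back to a regular form on $S$, and $X$ has canonical singularities. These are rational [KM, Theorem 5.22], so

$$H^j(S,\mathcal O_S)=\bigoplus_{a=0}^{d-1}H^j(\mathbf P^n,\mathcal O(-ak))=0\qquad(0<j<n).$$

By a theorem of Hacon and McKernan [HM], the fibers of a resolution of a variety with log terminal singularities are rationally chain connected. The same then holds for the fibers of $S\times S\to X\times X$. Lemma 5.2 and Proposition 5.1 give the identity with rational coefficients, and (C) gives it with integral coefficients. ∎

## 6. Hodge structure of the self-product

We say that a subspace of $H^j(Y,\mathbf Q)$ is supported on a closed subset $D$ if its restriction to $Y\setminus D$ is zero. The coniveau of a non-zero Hodge structure is the least $q$ for which some component $H^{p,q}$ is non-zero. The generalized Hodge conjecture states that a sub-Hodge structure of $H^j(Y,\mathbf Q)$ of coniveau $c$ is supported in codimension $c$. We use the same formulation when $Y$ is a quotient of a smooth variety by a finite group.

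The following consequence of (1.3) was observed by Voisin [V1]. We recall the argument.

**Corollary 6.1.** *For $S$ as in Theorem 1.1, the subspace $\bigwedge^2H^n(S,\mathbf Q)$ of $H^{2n}(S\times S,\mathbf Q)$ is supported on a divisor.*

*Proof.* Fix a point $o\in S$. Let $\Gamma_\sigma$ be the graph of $\sigma$, and put

$$\Pi=\Delta_S-S\times\{o\},\qquad \Gamma=(\Delta_{S\times S}-\varepsilon\Gamma_\sigma)\circ(\Pi\times\Pi).$$

By (1.3), the correspondence $\Gamma$ sends every point of $S\times S$ to zero in $CH_0(S\times S)$. By the theorem of Bloch and Srinivas [BS], a non-zero multiple of such a correspondence is rationally equivalent to a cycle on $D\times(S\times S)$ for some divisor $D\subset S\times S$. So the image of $\Gamma^*$ is supported on $D$. For $\alpha,\beta\in H^n(S,\mathbf Q)$ we have $\sigma^*(\alpha\otimes\beta)=\varepsilon\,\beta\otimes\alpha$, and hence $\Gamma^*(\alpha\otimes\beta)=\alpha\otimes\beta-\beta\otimes\alpha$. ∎

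Now let $d=2$ and $n\ge3$, and suppose that the hyperplanes are very general. Let $\iota$ be the covering involution of $X$. Since $X=\widehat X/G_0$, the Lefschetz hyperplane theorem gives

$$H^*(X,\mathbf Q)=H^*(\mathbf P^n,\mathbf Q)\oplus H,$$

where $H$ is the $\iota$-anti-invariant part of $H^n(X,\mathbf Q)$. We use two results of Sheng, Xu and Zuo [SXZ, Corollary 1.4 and §2]:

1. the Hodge numbers of $H$ are $h^{p,n-p}=\binom np^2$;
2. the special Mumford–Tate group of $H$ is $Sp(H)$ for odd $n$ and $SO(H)$ for even $n$.

**Theorem 6.2.** *Under these assumptions, the generalized Hodge conjecture holds for $X\times X$.*

*Proof.* We decompose $H^*(X\times X,\mathbf Q)$ into irreducible Hodge structures, each supported in codimension at least its coniveau. This is enough, since a sub-Hodge structure of coniveau $c$ has zero projection to every irreducible summand of smaller coniveau.

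Let $h$ be the hyperplane class. The summands $\mathbf Q\,h^i\otimes h^j$ are supported in codimension $i+j$. By (1) and (2), the summands $h^j\otimes H$ and $H\otimes h^j$ are irreducible of coniveau $j$, and they are supported in codimension $j$.

It remains to treat $H\otimes H$. By (2), its decomposition into irreducible Hodge structures is

$$H\otimes H=\mathbf Q\psi\oplus U\oplus U',\qquad U\subset\operatorname{Sym}^2H,\quad U'\subset\textstyle\bigwedge^2H,$$

where $\psi$ is the invariant tensor. The class $\psi$ is a multiple of the class of $\Delta_X-\Gamma_\iota$, so it is supported in codimension $n$. The summand $U$ has coniveau zero, because $U_{\mathbf C}$ contains $H^{n,0}\otimes H^{n,0}$. The summand $U'$ has coniveau one, because $\bigwedge^2H^{n,0}=0$ and $U'_{\mathbf C}$ contains $H^{n,0}\wedge H^{n-1,1}\ne0$.

By Corollary 6.1, the pull-back of $U'$ to $\widehat X\times\widehat X$ is supported on a divisor $D$. Pull-back along a quotient by a finite group is injective on the rational cohomology of every open subset. Hence $U'$ is supported on the divisor $(f\times f)(D)$. ∎

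**Remark 6.3.** By (1) and (2), the Lie algebra of the Mumford–Tate group of $H$ has a non-zero component of type $(n-1,1-n)$. For a Hodge structure in the tensor category generated by abelian varieties, this Lie algebra has only the types $(1,-1)$, $(0,0)$ and $(-1,1)$. Since $n\ge3$, the structure $H$ is not in that category. Thus, for $d=2$, $n\ge 3$ and very general hyperplanes, the varieties in Theorem 1.1 satisfy Voisin's conjecture although their motives are not of abelian type.

## References

[BL] G. Bini, R. Laterveer, *Zero-cycles and the Cayley–Oguiso automorphism*.

[BLP] G. Bini, R. Laterveer, G. Pacienza, *Voisin's conjecture for zero-cycles on Calabi–Yau varieties and their mirrors*, arXiv:1706.00472.

[BS] S. Bloch, V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983).

[C] F. Cossec, *Reye congruences*, Trans. Amer. Math. Soc. 280 (1983).

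[F] W. Fulton, *Intersection Theory*, second edition, Springer, 1998.

[FGGL] D. Festi, A. Garbagnati, B. van Geemen, R. van Luijk, *The Cayley–Oguiso automorphism of positive entropy on a K3 surface*, arXiv:1208.1016.

[HM] C. Hacon, J. McKernan, *On Shokurov's rational connectedness conjecture*, Duke Math. J. 138 (2007).

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[L1] R. Laterveer, *Some Calabi–Yau fourfolds verifying Voisin's conjecture*, arXiv:1708.06094.

[L2] R. Laterveer, *Zero-cycles on self-products of varieties: some elementary examples verifying Voisin's conjecture*, arXiv:2009.11062.

[L3] R. Laterveer, *On the Chow ring of some special Calabi–Yau varieties*.

[LV] R. Laterveer, C. Vial, *On the Chow ring of Cynk–Hulek Calabi–Yau varieties and Schreieder varieties*, arXiv:1712.03070.

[R] A. A. Rojtman, *The torsion of the group of 0-cycles modulo rational equivalence*, Ann. of Math. 111 (1980).

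[SK] T. Shioda, T. Katsura, *On Fermat varieties*, Tôhoku Math. J. 31 (1979).

[SXZ] M. Sheng, J. Xu, K. Zuo, *The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense*, arXiv:1407.0833.

[T1] T. Terasoma, *Complete intersections of hypersurfaces: the Fermat case and the quadric case*, Japan. J. Math. 14 (1988).

[T2] T. Terasoma, *Algebraic correspondences between genus three curves and certain Calabi–Yau varieties*, 2010.

[V1] C. Voisin, *Remarks on zero-cycles of self-products of varieties*, in: Moduli of Vector Bundles, Marcel Dekker, 1996.

[V2] C. Voisin, *Chow Rings, Decomposition of the Diagonal, and the Topology of Families*, Princeton University Press, 2014.
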